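\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\df}{\overset{def}{=}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathsf H}

\begin{document}
\title{A short proof of global uniform regularity for three dimensional
compressible MHD equations with vanishing vertical resistivity in half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Wu and Xie recently proved that small solutions of the three-dimensional
compressible magnetohydrodynamics (MHD) equations in the half-space, with
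no-slip and perfectly conducting boundary conditions, exist globally and obey
conormal estimates independent of the vertical resistivity $\eps$. We give a
short proof of this theorem, which also needs one conormal derivative fewer.
One $H^1$ estimate for the fluid and one for the magnetic field are applied to
every conormal derivative. The nonlinear terms are treated together, and time
derivatives take no part in the bootstrap. The resulting Lyapunov functional
also gives their decay rates, with no loss for the normal derivative of the
magnetic field. It improves the time-uniform $L^2$ convergence rate as
$\eps\to0$ from $\eps^{1/4}$ to $(\eps\ln(1+1/\eps))^{1/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

An electrically conducting gas and the magnetic field it carries are described
by the compressible MHD equations. We study them in
$\Omega=\R^3_+=\{x_3>0\}$ when the vertical resistivity $\eps\in(0,1]$ may be
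arbitrarily small:
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho v)=0,\\
&\rho(\p_tv+v\cdot\nabla v)-Lv+\nabla P(\rho)=\dv\T(B),\\
&\p_tB-\Delta_\eps B+v\cdot\nabla B=B\cdot\nabla v-B\dv v,\qquad \dv B=0.
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $v$ the velocity, $B$ the magnetic field, and
\[
L\df\mu\Delta+(\mu+\lambda)\nabla\dv,\qquad
\Delta_\eps\df\Delta_h+\eps\p_3^2,\qquad
\T(B)\df B\otimes B-\tfrac12|B|^2\,\mathrm{Id}.
\]
The subscript $h$ refers to the first two coordinates, and
$\dv\T(B)=(\nabla\times B)\times B$ is the Lorentz force. We assume $\mu>0$ and
$2\mu+3\lambda\ge0$, and that $P$ is smooth with $P'>0$ and $P'(1)=1$. The
boundary conditions are
\begin{equation}\label{BC}
v=0,\qquad B_3=0,\qquad \eps\,\p_3B_h=0\qquad\text{on }\{x_3=0\}.
\end{equation}
The \emph{limit system} is \eqref{MHD}--\eqref{BC} with $\eps=0$.

\textbf{Related literature}: The small data theory of the compressible
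Navier--Stokes equations with no-slip boundary condition goes back to Matsumura
and Nishida \cite{MN}. Kagei and Kobayashi \cite{KK1,KK2} found the large time
behavior in the half-space, and Gao \cite{G} extended their results to fully
resistive MHD. Conormal estimates uniform in a small diffusion coefficient were
obtained locally in time by Masmoudi and Rousset \cite{MR} and by Wang, Xin and
Yong \cite{WXY}. Global estimates of this kind for anisotropic systems appear
in \cite{GWYY,GPWY}. The limit system was solved for small data by Wu and Zhai
\cite{WZ} in $\R^3$, and by Gao and Xie in $\R^3_+$ (see
\cite[Theorems 1.8 and 1.9]{GWX}).

The closest work is that of Gao, Wu and Xie \cite{GWX}. They proved global
uniform regularity for \eqref{MHD}--\eqref{BC}, and then deduced decay rates
and a convergence rate. Our purpose is to give a simpler proof of their uniform
regularity theorem. Short proofs of the other two results follow from it.

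With $a\df\rho-1$, the unknown $U\df(a,v,B)$ satisfies
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\p_ta+v\cdot\nabla a+\dv v=-a\dv v,\\
&\p_tv-Lv+\nabla a=f_2\df-v\cdot\nabla v-J(a)\nabla a-I(a)Lv+(1-I(a))\dv\T(B),\\
&\p_tB-\Delta_\eps B=f_3\df-v\cdot\nabla B+B\cdot\nabla v-B\dv v,
\end{aligned}\right.
\end{equation}
where $I(a)=a/(1+a)$ and $J(a)=P'(1+a)/(1+a)-1$. The only compatibility
conditions we impose on the data $U_0=(a_0,v_0,B_0)$ are
\begin{equation}\label{comp}
\dv B_0=0\ \text{ in }\Omega,\qquad
(v_0,\,B_{0,3},\,\p_3B_{0,h})=0\ \text{ on }\{x_3=0\}.
\end{equation}

\textbf{Notations}: The norm and inner product of $L^2(\Omega)$ are
$\|\cdot\|$ and $(\cdot,\cdot)$. Unless indicated otherwise, the constants in
$\lesssim$, $\sim$, $c$ and $C$ depend only on $m,\mu,\lambda,P$. Suprema in
time are essential suprema. The conormal fields
\[
Z_1=\p_1,\qquad Z_2=\p_2,\qquad Z_3=\varphi\p_3,\qquad
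\varphi\df\frac{x_3}{1+x_3},
\]
commute with each other. The spaces $H^j_{co}$ and $X^j$ are defined by the
norms
\[
\|f\|_j^2\df\sum_{|\alpha|\le j}\|Z^\alpha f\|^2,\qquad
\|f\|_{X^j}^2\df\sum_{|\alpha|\le j}\|Z^\alpha f\|_{H^1}^2 .
\]
By Lemma \ref{Lcomm},
$\|f\|_{X^j}\sim\|f\|+\|\nabla f\|_j\sim\|f\|_{j+1}+\|\p_3f\|_j$. Up to this
equivalence, the functionals of \cite{GWX} are
\begin{align*}
E_m^\eps(t)&\df\sup_{[0,t]}\Big(\|U\|_{X^{m-1}}+\|\p_3^2(v,\eps B)\|_{m-2}
+\|\p_tU\|_{m-2}\Big),\\
D_m^\eps(t)^2&\df\int_0^t\Big(\|\nabla a\|_{m-1}^2
+\|(\nabla v,\nabla_hB,\sqrt\eps\,\p_3B)\|_{X^{m-1}}^2
+\|\p_tU\|_{m-1}^2+\|\p_3\p_t(v,\sqrt\eps B)\|_{m-2}^2\Big).
\end{align*}

\begin{theo}[Global well-posedness and uniform estimate]\label{T1}
Let $m\ge3$. The following holds for every sufficiently small $\delta_0>0$,
with a threshold independent of $\eps\in(0,1]$. If $U_0$ satisfies
\eqref{comp} and
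\begin{equation}\label{small}
\|U_0\|_m+\|\p_3U_0\|_{m-1}+\|\p_3^2(v_0,\eps B_0)\|_{m-2}\le\delta_0,
\end{equation}
then \eqref{MHD}--\eqref{BC} has a global solution $U^\eps$ with
\begin{equation}\label{main}
E_m^\eps(t)+D_m^\eps(t)\lesssim\delta_0\qquad\text{for all }t>0.
\end{equation}
The limit system has a global solution $U^0$ with the same data, and it
satisfies \eqref{main} with $\eps=0$. Both are unique among solutions for which
$E_3^\eps+D_3^\eps$ is finite on bounded intervals. For every $t>0$ there is
$C_t$, independent of $\eps$, such that
\begin{equation}\label{conv}
\sup_{[0,t]}\|U^\eps-U^0\|\le C_t\,\eps^{\frac12},\qquad
\sup_{[0,t]}\|U^\eps-U^0\|_{m-1}\le C_t\,\eps^{\frac1{2m}}.
\end{equation}
\end{theo}

\begin{rema}
This contains \cite[Theorem 1.1]{GWX}, where $m\ge4$ and the convergence in
$H^{m-1}_{co}$ is local in space. The $H^3$ solutions of the limit system used
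in \cite{GWX} belong to our uniqueness class, so they coincide with $U^0$.
\end{rema}

\begin{theo}[Decay rates]\label{T2}
Let $m\ge3$, $u^\eps\df(a^\eps,\rho^\eps v^\eps)$ and $u_0\df(a_0,\rho_0v_0)$.
Assume \eqref{comp}, \eqref{small} and
\[
\|u_0\|_{L^1}+\int_{\R^2}\|B_0(x_h,\cdot)\|_{H^1(\R_+)}\,\mathrm dx_h\le\delta_0,
\]
with $\delta_0$ sufficiently small. Then, uniformly in $\eps$,
\[
\|u^\eps(t)\|_{H^1}\lesssim(1+t)^{-\frac34},\qquad
\|B^\eps(t)\|_{H^1}\lesssim(1+t)^{-\frac12},\qquad
\|\nabla_hB^\eps(t)\|\lesssim(1+t)^{-1}.
\]
If $\int_\Omega a_0\ne0$, then $\liminf_{t\to\infty}t^{3/4}\|u^\eps(t)\|>0$.
\end{theo}

\begin{theo}[Time-uniform convergence rate]\label{T3}
Under the assumptions of Theorem \ref{T2},
\[
\sup_{t\ge0}\|U^\eps(t)-U^0(t)\|\lesssim\big(\eps\ln(1+1/\eps)\big)^{\frac12}.
\]
\end{theo}

\begin{rema}
These two theorems contain \cite[Theorems 1.5 and 1.11]{GWX}. There $m\ge6$,
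the rate for $\p_3B^\eps$ is $t^{-1/2+\delta_2}$ with $\delta_2>0$, and the
convergence rate is $\eps^{1/4}$ for data that are also small in $H^3$.
\end{rema}

We now describe the method and the origin of its ingredients.

\textbf{Step 1: Uniform regularity.} In \cite{GWX}, seven families of estimates
are coupled in one bootstrap, and the Leibniz terms are bounded case by case.
Three observations shorten the argument.

First, the norm to be propagated is the $H^1$ norm of $Z^\alpha U$ for
$|\alpha|\le m-1$. So one linear $H^1$ estimate for the fluid and one for $B$
suffice. The commutators with the linear operators are controlled at the
previous order, and the induction starts from the physical energy. The
multipliers for the fluid are those of \cite{MN}, with Ne\v cas' inequality in
place of the Stokes estimate.

Second, $X^j$ is an algebra for $j\ge1$, and $v\cdot\nabla=w\cdot Z$ with $w$
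controlled by Hardy's inequality. This disposes of all fluid nonlinearities at
once. The magnetic ones all follow from Ladyzhenskaya's inequality applied to
vertical $H^1$ norms. Hardy's inequality is used for the same purpose in
\cite{MR,GWX}, and the mixed norms come from the theory of anisotropic fluids
\cite{CDGG}.

Third, the estimate closes without differentiating in time. The remaining terms
in \eqref{main} are recovered afterwards, when one conormal derivative can be
spared.

\textbf{Step 2: Decay.} The same estimate closes at the level of $H^1$. We
combine it with Nash's inequality \cite{Nash} and a time weight, in the manner
of \cite{Sch}. An argument of Kato type \cite{Kato} propagates the $L^1$ bound
on $B$ without losing a derivative. As in \cite{GWX}, we use the linear decay
estimates of \cite{KK1,KK2}. They play no role in Theorem \ref{T1}.

\textbf{Step 3: Convergence rate.} A single $L^2$ estimate for the difference
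of two solutions gives uniqueness and \eqref{conv}. The decay makes its
Gronwall factor bounded. We use this estimate for $t\le1/\eps$, and the decay
itself for $t\ge1/\eps$.

Sections \ref{S2}, \ref{S3} and \ref{S4} prove Theorems \ref{T1}, \ref{T2} and
\ref{T3}, respectively. Appendix \ref{App} contains the calculus inequalities.

\section{Global-in-time uniform regularity estimate}\label{S2}

We write $k\df m-1\ge2$ and omit the superscript $\eps$. Let $\mathcal W_T$ be
the space of vector fields $z$ such that
\[
Z^\alpha z\in L^2(0,T;H^2)\cap H^1(0,T;L^2)\qquad\text{for }|\alpha|\le k.
\]
It embeds in $C([0,T];X^k)$, and we include $\sup_{[0,T]}\|z\|_{X^k}$ in its
norm. A solution is called \emph{regular} if $a\in C([0,T];X^k)$ and
$v,B\in\mathcal W_T$. Up to Section \ref{Stime} we consider a regular solution
with
\begin{equation}\label{apriori}
\sup_{[0,T]}\|U\|_{X^k}\le\delta,
\end{equation}
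where $\delta$ is a small constant independent of $\eps$ and $T$. By
\eqref{A1}, we may assume $\|U\|_{L^\infty}\le\frac12$. For $0\le j\le k$, set
\[
d_j\df\|\nabla a\|_j+\|\nabla v\|_{X^j},\qquad
p_j\df\|\nabla_hB\|_{X^j}+\sqrt\eps\,\|\p_3B\|_{X^j},
\]
and let $d_{-1}\df\|\nabla v\|$, $p_{-1}\df0$. We also write
$\nu\df2\mu+\lambda$ and
$Q(z)\df\mu\|\nabla z\|^2+(\mu+\lambda)\|\dv z\|^2$. Note that $\mu+\lambda>0$.

By \eqref{A1}, $v\in L^2(0,T;W^{1,\infty})$. As $v$ vanishes on the boundary,
its flow consists of bi-Lipschitz maps of $\Omega$. Integration along the flow
gives the usual facts about $\p_tr+v\cdot\nabla r=F\in L^1(0,T;H^1)$. A
solution in $L^\infty(0,T;H^1)$ is determined by its initial value, is
continuous in $H^1$, and satisfies
\begin{equation}\label{transport}
\frac12\ddt\|\p_ir\|^2
=\big(\p_iF-\p_iv\cdot\nabla r+\tfrac12\p_ir\dv v,\ \p_ir\big),\qquad i=1,2,3.
\end{equation}

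\subsection{$H^1$ estimate for the linearized fluid equations}

\begin{lemm}\label{Llin}
There is a quadratic form $\Phi$ with
\begin{equation}\label{Phi}
c\|\nabla(r,z)\|^2-C\|r\|^2\le\Phi(r,z)\le C\|(r,z)\|_{H^1}^2
\end{equation}
and the following property. Let $r\in C([0,T];H^1)$ and
$z\in L^2(0,T;H^2\cap H^1_0)\cap H^1(0,T;L^2)$ solve
\begin{equation}\label{lin}
\p_tr+v\cdot\nabla r+\dv z=f,\qquad \p_tz-Lz+\nabla r=g,
\end{equation}
with $f\in L^2(0,T;H^1)$ and $g\in L^2(0,T;L^2)$. Set
\[
Y\df\|\nabla r\|+\|\nabla^2z\|,\qquad
R\df\|\nabla z\|+\|f\|_{H^1}+\|g\|+\big\||\nabla v||\nabla r|\big\|.
\]
Then $\ddt\Phi(r,z)+cY^2\le CR^2$.
\end{lemm}

\begin{proof}
Test the second equation with $-\Delta_hz$ and add \eqref{transport} for
$i=1,2$. The coupling terms cancel because $z=0$ on the boundary. Hence
\begin{equation}\label{l1}
\frac12\ddt\|\nabla_h(r,z)\|^2+\mu\|\nabla_h\nabla z\|^2\le CRY.
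\end{equation}
The equations give $\|\p_tr\|+\|\p_tz\|\lesssim R+Y$. Testing the second one
with $\p_tz$, we get
\begin{equation}\label{l2}
\ddt\Big(\frac12Q(z)-(r,\dv z)\Big)+\|\p_tz\|^2
=(g,\p_tz)-(\p_tr,\dv z)\le CR(R+Y).
\end{equation}
Its third component can be written as
\[
\nu\,\p_3\dv z=\p_3r+\p_tz_3-g_3+\mu(\p_3\dv_hz_h-\Delta_hz_3).
\]
Inserting this in \eqref{transport} with $i=3$ and $F=f-\dv z$ gives
\begin{equation}\label{l3}
\nu\ddt\|\p_3r\|^2+\|\p_3r\|^2
\le C\big(\|\p_tz\|^2+\|\nabla_h\nabla z\|^2+R^2\big).
\end{equation}
For $i=1,2$ and $\psi\in C_c^\infty(\Omega)^3$, integration by parts yields
\[
|(\p_ir,\dv\psi)|=|(\nabla r,\p_i\psi)|=|(g-\p_tz+Lz,\p_i\psi)|
\lesssim\big(\|g\|+\|\p_tz\|+\|\p_i\nabla z\|\big)\|\nabla\psi\|.
\]
Lemma \ref{Lnecas} then bounds $\nabla_hr$. Since
$Lz-\mathrm{diag}(\mu,\mu,\nu)\p_3^2z$ involves only $\nabla_h\nabla z$, the
equation bounds $\p_3^2z$ in turn. Thus
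\begin{equation}\label{l4}
Y\lesssim\|\p_3r\|+\|\p_tz\|+\|\nabla_h\nabla z\|+R.
\end{equation}
Add \eqref{l1}, \eqref{l2} and a small multiple $\gamma$ of \eqref{l3}. By
\eqref{l4} and Young's inequality, the lemma holds with
\[
\Phi=\tfrac12\|\nabla_h(r,z)\|^2+\tfrac12Q(z)-(r,\dv z)+\gamma\nu\|\p_3r\|^2.
\qedhere
\]
\end{proof}

\subsection{Conormal energy estimate of $(a,v)$}

\begin{lemm}\label{Lfluid}
For $0\le j\le k$ there is a functional $\mathcal F_j\sim\|(a,v)\|_{X^j}^2$
such that
\begin{equation}\label{fluid}
\ddt\mathcal F_j+c\,d_j^2\le C\|B\|_{X^j}^2\,p_j^2.
\end{equation}
\end{lemm}

\begin{proof}
Put $b_j=\|B\|_{X^j}p_j$. By Leibniz' rule and \eqref{A3},
$\|\T(B)\|+\|\dv\T(B)\|_j\lesssim b_j$. Let
$\Pi(\rho)=\rho\int_1^\rho(P(s)-P(1))s^{-2}\,\mathrm ds\sim a^2$ and
$e=\int_\Omega(\frac12\rho|v|^2+\Pi(\rho))$. The energy identity
$e'+Q(v)=-(\T(B),\nabla v)$ gives
\begin{equation}\label{phys}
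e'+c\,d_{-1}^2\le Cb_j^2.
\end{equation}
For $|\alpha|\le j$, the pair $(r,z)=Z^\alpha(a,v)$ solves \eqref{lin} with
\[
f=-Z^\alpha(a\dv v)-[Z^\alpha,v\cdot\nabla]a-[Z^\alpha,\dv]v,\qquad
g=Z^\alpha f_2+[Z^\alpha,L]v-[Z^\alpha,\nabla]a.
\]
Lemma \ref{Lcomm} bounds the linear terms by the previous order:
\[
\|\nabla z\|+\|[Z^\alpha,\dv]v\|_{H^1}+\|[Z^\alpha,L]v\|+\|[Z^\alpha,\nabla]a\|
\lesssim d_{|\alpha|-1}.
\]
Lemmas \ref{Lprod} and \ref{Lhardy} bound the nonlinear terms:
\[
\|a\dv v\|_{X^j}+\|[Z^\alpha,v\cdot\nabla]a\|_{H^1}
+\big\||\nabla v||\nabla r|\big\|+\|f_2\|_j\lesssim\delta d_j+b_j.
\]
Let $\Phi_\alpha$ and $Y_\alpha$ be the quantities of Lemma \ref{Llin} for this
pair. We obtain
\begin{equation}\label{alpha}
\Phi_\alpha'+cY_\alpha^2\le C\big(d_{|\alpha|-1}^2+\delta^2d_j^2+b_j^2\big).
\end{equation}
Define $\mathcal F_j=e+\sum_{|\alpha|\le j}\kappa^{|\alpha|+1}\Phi_\alpha$ with
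$\kappa>0$ small. Since $\|Z^\alpha a\|\lesssim\|\nabla a\|_{|\alpha|-1}$ for
$\alpha\ne0$, the negative term in \eqref{Phi} is absorbed by terms of lower
order. So $\mathcal F_j\sim\|(a,v)\|_{X^j}^2$. Likewise
$d_i^2\sim d_{-1}^2+\sum_{|\beta|\le i}Y_\beta^2$. Hence, in the corresponding
sum of \eqref{phys} and \eqref{alpha}, each term
$\kappa^{|\alpha|+1}d_{|\alpha|-1}^2$ is at most $C\kappa$ times the
dissipation on the left. Fix $\kappa$, and then take $\delta$ small.
\end{proof}

\subsection{Conormal energy estimate of $B$}

\begin{lemm}\label{Lmag}
For $0\le j\le k$ there is a functional $\mathcal B_j\sim\|B\|_{X^j}^2$ such
that
\begin{equation}\label{mag}
\ddt\mathcal B_j+c\,p_j^2\le C\,d_j\|B\|_{X^j}\,p_j.
\end{equation}
\end{lemm}

\begin{proof}
Let $|\alpha|\le j$ and $b=Z^\alpha B$. By Lemma \ref{Lcomm}, $b_3$ and
$\p_3b_h$ vanish on the boundary. Moreover,
\[
\p_tb-\Delta_\eps b=-v\cdot\nabla b+F+\eps[Z^\alpha,\p_3^2]B,\qquad
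F\df Z^\alpha(B\cdot\nabla v-B\dv v)-[Z^\alpha,v\cdot\nabla]B.
\]
Test this with $(1-\Delta)b$. The boundary conditions turn the left side into
\[
\frac12\ddt\|b\|_{H^1}^2+\|\nabla_hb\|_{H^1}^2+\eps\|\p_3b\|_{H^1}^2.
\]
Both $v\cdot\nabla b$ and $F_3$ vanish on the boundary. For $F_3$, this follows
from \eqref{wZ} and
$(B\cdot\nabla v-B\dv v)_3=B_h\cdot\nabla_hv_3-B_3\dv_hv_h$. So the first two
terms on the right contribute $(F-v\cdot\nabla b,b)_{H^1}$. Integration by
parts gives
\[
|(v\cdot\nabla b,b)_{H^1}|\lesssim\int_\Omega|\nabla v|\,(|b|+|\nabla b|)^2.
\]
By Leibniz' rule and Lemma \ref{Lhardy}, $F$ is a sum of products
$\zeta\,Z^\gamma B$ with $|\gamma|\le j$ and $\|\zeta\|_{H^1}\lesssim d_j$.
Therefore \eqref{A4} applies to every term, and
\[
|(F-v\cdot\nabla b,b)_{H^1}|\lesssim d_j\|B\|_{X^j}p_j.
\]
The last commutator is absent if $\alpha=0$. If $i=|\alpha|\ge1$, then
$\|b\|\lesssim\|\nabla B\|_{i-1}$, and its contribution is at most
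\[
C\sqrt\eps\,\|\p_3B\|_{X^{i-1}}\cdot\sqrt\eps\,\|b\|_{H^2}\lesssim p_{i-1}p_i.
\]
Take $\mathcal B_j=\sum_{|\alpha|\le j}\kappa^{|\alpha|}\|Z^\alpha B\|_{H^1}^2$.
The terms $\kappa^ip_{i-1}p_i\le\sqrt\kappa\,(\kappa^{i-1}p_{i-1}^2+\kappa^ip_i^2)$
are absorbed when $\kappa$ is small.
\end{proof}

\subsection{Synthesis}

Add \eqref{fluid} and \eqref{mag}, and use \eqref{apriori}. For small $\delta$,
the functional $\mathcal E_j\df\mathcal F_j+\mathcal B_j\sim\|U\|_{X^j}^2$
satisfies
\begin{equation}\label{Lyap}
\ddt\mathcal E_j+c\,(d_j+p_j)^2\le0,\qquad 0\le j\le k.
\end{equation}
In particular, under \eqref{small},
\begin{equation}\label{closed}
\sup_{[0,T]}\|U\|_{X^k}^2+\int_0^T(d_k+p_k)^2\lesssim\delta_0^2.
\end{equation}
This already closes the bootstrap.

\subsection{Estimate of the time derivative and the second order normal
derivative}\label{Stime}

\begin{lemm}\label{Ltime}
Under \eqref{comp}, \eqref{small} and \eqref{apriori}, we have
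$E_m^\eps(T)+D_m^\eps(T)\lesssim\delta_0$.
\end{lemm}

\begin{proof}
The equations and Lemma \ref{Lprod} give
\begin{equation}\label{Ut}
\|\p_ta\|_k\lesssim\|\nabla v\|_k\lesssim\delta_0,\qquad
\|\p_tU\|_k\lesssim d_k+p_k.
\end{equation}
It remains to treat the terms of conormal order $\ell\df k-1\ge1$.

Let $(y,A,G,\eta)$ be either $(v,-L,f_2-\nabla a,1)$ or
$(B,-\Delta_\eps,f_3,\eps)$, so that $\p_ty+Ay=G$. Extend $U$ by $U_0$ to
$t<0$. For $\sigma>0$, write $f^-(t)=f(t-\sigma)$ and
$\p^\sigma f=(f-f^-)/\sigma$. Then
$\p^\sigma(fg)=f^-\p^\sigma g+g\,\p^\sigma f$, and the $L^2$ and $L^\infty$
norms in time of $\p^\sigma f$ are bounded by those of $\p_tf$. The function
$z=\p^\sigma y$ satisfies the boundary conditions of $y$, and
\[
\p_tz+Az=\p^\sigma G+\sigma^{-1}\mathbf 1_{(0,\sigma)}(t)\,y_1,\qquad z(0)=0.
\]
Here $y_1=G(0)-Ay(0)$, and $\|y_1\|_\ell\lesssim\delta_0$ by \eqref{small}.

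Apply $Z^\alpha$ with $|\alpha|\le\ell$, and test with $Z^\alpha z$. We have
$(AZ^\alpha z,Z^\alpha z)\gtrsim\eta\|\nabla Z^\alpha z\|^2$. The commutator
$[Z^\alpha,A]$ vanishes unless $\alpha_3\ge1$. In that case
$Z^\alpha z\in H^1_0$, and one integration by parts gives
\[
|([Z^\alpha,A]z,Z^\alpha z)|
\lesssim\eta\|\nabla z\|_{|\alpha|-1}\|Z^\alpha z\|_{H^1}.
\]
Sum with weights $\kappa^{|\alpha|}$ as before. Since
$\int_0^T\|z\|_\ell^2\lesssim\delta_0^2$ by \eqref{closed} and \eqref{Ut}, we
find
\begin{equation}\label{dq}
\sup_{[0,T]}\|z\|_\ell^2+\eta\int_0^T\|\nabla z\|_\ell^2\lesssim\delta_0^2
+\sum_{|\alpha|\le\ell}\int_0^T|(Z^\alpha\p^\sigma G,Z^\alpha z)|.
\end{equation}

\emph{The velocity.} Here $G=-I(a)Lv+\mathcal A(U)\nabla U$ with $\mathcal A$
smooth, so
\[
\p^\sigma G=-I(a)^-Lz+\mathcal A(U)^-\nabla\p^\sigma U
-\p^\sigma I(a)\,Lv+\p^\sigma\mathcal A(U)\,\nabla U.
\]
For $|\beta|\le\ell$ and $\psi\in H^1_0$, \eqref{P2} and \eqref{A2} give
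$\|\psi Z^\beta f\|_{H^1}\lesssim\|f\|_{X^k}\|\psi\|_{H^1}$ and
$\|\psi Z^\beta f\|\lesssim\|f\|_k\|\psi\|_{H^1}$. Hence, for $|\alpha|\le\ell$,
\[
|(Z^\alpha(f\p_ig),\psi)|\lesssim\|f\|_{X^k}\|g\|_\ell\|\psi\|_{H^1},\qquad
|(Z^\alpha(fg),\psi)|\lesssim\|f\|_k\|g\|_\ell\|\psi\|_{H^1}.
\]
The first bound follows by integrating by parts, and for constant $f$ it holds
with $|f|$ in place of $\|f\|_{X^k}$. Thus the integrand in \eqref{dq} is at
most $C(\delta\|\nabla z\|_\ell+\Theta)\|z\|_{X^\ell}$, where
\[
\Theta=\|\p^\sigma U\|_\ell+\|\p^\sigma I(a)\|_k\|Lv\|_\ell
+\|\p^\sigma\mathcal A(U)\|_k\|\nabla U\|_\ell.
\]
By Lemma \ref{Lprod}, \eqref{closed} and \eqref{Ut},
$\|\Theta\|_{L^2(0,T)}\lesssim\delta_0$. Absorbing and letting $\sigma\to0$, we
get
\[
\sup_{[0,T]}\|\p_tv\|_\ell^2+\int_0^T\|\nabla\p_tv\|_\ell^2\lesssim\delta_0^2.
\]
Since $Lv=\rho(\p_tv-\mathcal A(U)\nabla U)$, it follows that
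$\|\p_3^2v\|_\ell\lesssim\delta_0$. In particular, the field $w$ of Lemma
\ref{Lhardy} satisfies $\|\nabla w\|_\ell\lesssim\delta_0$.

\emph{The magnetic field.} Now $\p^\sigma G$ consists of $-w^-\cdot Zz$ and of
products of the forms $\p^\sigma v\,\nabla B$, $B^-\nabla\p^\sigma v$ and
$z\nabla v$. By \eqref{P1},
\[
\|\p^\sigma G\|_\ell\lesssim\delta_0\big(\|z\|_k+\|\nabla\p^\sigma v\|_\ell\big),
\]
and the right side is $O(\delta_0)$ in $L^2(0,T)$. So \eqref{dq} gives
\[
\sup_{[0,T]}\|\p_tB\|_\ell^2+\eps\int_0^T\|\nabla\p_tB\|_\ell^2\lesssim\delta_0^2.
\]
Finally, $\eps\p_3^2B=\p_tB-\Delta_hB-f_3$ is $O(\delta_0)$ in $H^\ell_{co}$.
\end{proof}

\subsection{Local existence and stability}

\begin{lemm}\label{Lloc}
There are $\delta_*>0$, independent of $\eps$, and $T=T(\eps)>0$ with the
following property. Data with $\|U_0\|_{X^k}\le\delta_*$, $\dv B_0=0$ and
$(v_0,B_{0,3})|_{x_3=0}=0$ generate a regular solution on $[0,T]$.
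\end{lemm}

\begin{proof}
We first solve two linear problems, for $T\le1$.

(i) Let $\tilde v\in\mathcal W_T$ vanish on the boundary. Then
$\p_ta+\tilde v\cdot\nabla a=-(1+a)\dv\tilde v$ has a unique solution
$a\in C([0,T];X^k)$ with initial value $a_0$, and
\[
1+\|a(t)\|_{X^k}\le(1+\|a_0\|_{X^k})\exp\Big(C\int_0^t\|\nabla\tilde v\|_{X^k}\Big).
\]
If $a_0$ and $\tilde v$ are smooth with bounded support, we solve along
characteristics. The bound then follows from the $L^2$ energy identity,
\eqref{transport}, \eqref{P2} and \eqref{tc}. The general case follows by
approximation and weak limits. To approximate, cut off, reflect across the
boundary ($a_0$ evenly, $\tilde v$ oddly) and mollify with an even kernel. This
converges in the conormal norms. Indeed, on bounded sets $Z_3$ may be replaced
by $x_3\p_3$, which commutes with the reflections. Its commutator with a
mollifier is a mollifier whose kernel has mean zero.

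(ii) Let $A$ be $-L$ or $-\Delta_\eps$, with the conditions \eqref{BC}. Let
$z_0\in X^k$ satisfy the Dirichlet conditions among them. Then $\p_tz+Az=F$,
$z(0)=z_0$, has a unique solution, and
\[
\|z\|_{\mathcal W_T}\le C_A\big(\|z_0\|_{X^k}+\|F\|_{L^2(0,T;H^k_{co})}\big).
\]
At order zero this is the spectral theorem, since $A$ is self-adjoint and
nonnegative with domain in $H^2$. Let $\tau_s$ denote composition with the flow
of $Z_i$. It preserves the boundary conditions, and
$\|[A,\tau_s]z\|\lesssim|s|\|z\|_{H^2}$ for $|s|\le1$. Applying the order zero
estimate to $(\tau_sz-z)/s$ shows that $Z_iz$ solves the same problem with
source $Z_iF+[A,Z_i]z$. Induction on the order gives the claim.

Let $\mathcal K$ be the set of pairs $(\tilde v,\tilde B)\in\mathcal W_T^2$
with $\tilde v|_{x_3=0}=0$, $\|\tilde v\|_{\mathcal W_T}\le1$ and
$\|\tilde B\|_{\mathcal W_T}\le R_\eps$. Given such a pair, define $a$ by (i),
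so that $\|a\|_{X^k}\lesssim\delta_*+\sqrt T$. Then define $v$ and $B$ by (ii),
with sources $f_2-\nabla a$ and $f_3$ evaluated at $(a,\tilde v,\tilde B)$.
Lemma \ref{Lprod} gives
\[
\|v\|_{\mathcal W_T}\le C\big(\delta_*+\sqrt T(1+R_\eps^2)\big),\qquad
\|B\|_{\mathcal W_T}\le C_\eps\big(\delta_*+\sqrt TR_\eps\big).
\]
Choose $\delta_*$ small, then $R_\eps=2C_\eps$, then $T$ small. The map
$(\tilde v,\tilde B)\mapsto(v,B)$ sends $\mathcal K$ into itself.

The set $\mathcal K$ is convex, and it is compact and metrizable in the weak
topology. Along a weakly convergent sequence in $\mathcal K$, the triples
$(a,\tilde v,\tilde B)$ are uniformly bounded, and they are precompact in
$L^2_{loc}$ by the Aubin--Lions lemma. Every nonlinear term is a smooth
function of the triple times a single first or second order derivative, so it
passes to the limit. By uniqueness in (i) and (ii), the map is weakly
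continuous. The Schauder--Tychonoff theorem gives a fixed point.

Finally, extend $v_h,B_h$ evenly and $v_3,B_3$ oddly in $x_3$. The induction
equation then holds in $\R^3$, with $f_3=\nabla\times(v\times B)-v\dv B$. Thus
$\omega=\dv B\in L^2(0,T;H^1(\R^3))$ solves
$\p_t\omega-\Delta_\eps\omega+\dv(\omega v)=0$ with zero data. The $L^2$
estimate gives $\omega=0$.
\end{proof}

\begin{lemm}\label{Ldiff}
Let $U$ and $\tilde U$ be solutions with resistivities
$\eps,\tilde\eps\in[0,1]$, the same data, and finite $E_3+D_3$ on $[0,t]$. Set
\[
K[U]\df\|\nabla v\|_{L^\infty}+\|\nabla B\|\|\nabla_h\nabla B\|
+\|\nabla a\|_1^2+\|\p_tv+v\cdot\nabla v\|_1^2
\]
and $K=K[U]+K[\tilde U]$. Then, with $C$ depending also on positive upper and
lower bounds for the densities,
\begin{equation}\label{diff}
\|(U-\tilde U)(t)\|^2\le C|\eps-\tilde\eps|\exp\Big(C\int_0^tK\Big)
\int_0^t\|\p_3(B,\tilde B)\|^2.
\end{equation}
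\end{lemm}

\begin{proof}
Write $\bar U=U-\tilde U$ and $\mathrm D=\p_t+v\cdot\nabla$. Subtracting the
equations gives
\begin{align*}
\mathrm D\bar a+\dv\bar v&=-\bar v\cdot\nabla\tilde a-a\dv\bar v-\bar a\dv\tilde v,\\
\rho\,\mathrm D\bar v-L\bar v+\nabla\bar a&=\dv\bar\T
-\bar a(\p_t\tilde v+\tilde v\cdot\nabla\tilde v)-\rho\,\bar v\cdot\nabla\tilde v,\\
\mathrm D\bar B-\Delta_\eps B+\Delta_{\tilde\eps}\tilde B&=-\bar v\cdot\nabla\tilde B
+\bar B\cdot\nabla v-\bar B\dv v+\tilde B\cdot\nabla\bar v-\tilde B\dv\bar v,
\end{align*}
where $\bar\T=\T(B)-\T(\tilde B)-(P(\rho)-P(\tilde\rho)-\bar a)\mathrm{Id}$.
Since $P'(1)=1$, we have $|\bar\T|\le C|(a,\tilde a,B,\tilde B)||\bar U|$. By
\eqref{A1} and \eqref{A2},
\[
\|(a,\tilde a,B,\tilde B)\|_{L^\infty}\lesssim K^{\frac12},\qquad
\big\||\bar v||\zeta|\big\|\lesssim K^{\frac12}\|\nabla\bar v\|
\quad\text{for }\zeta=\nabla\tilde a,\ \nabla\tilde B,\
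\p_t\tilde v+\tilde v\cdot\nabla\tilde v.
\]
Test the three equations with $\bar U$. By \eqref{BC}, the vertical diffusion
contributes
$\eps\|\p_3\bar B\|^2+(\eps-\tilde\eps)(\p_3\tilde B,\p_3\bar B)$ on the left.
Therefore
\[
\frac12\ddt\|(\bar a,\sqrt\rho\,\bar v,\bar B)\|^2+\mu\|\nabla\bar v\|^2
\le C\Big(K\|\bar U\|^2+K^{\frac12}\|\bar U\|\|\nabla\bar v\|
+|\eps-\tilde\eps|\|\p_3(B,\tilde B)\|^2\Big).
\]
Young's and Gronwall's inequalities finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Take $\delta_0$ so small that \eqref{closed} implies
$\|U\|_{X^k}<\min\{\delta,\delta_*\}$. The norm $\|U(t)\|_{X^k}$ of a regular
solution is continuous, so \eqref{apriori} persists. Lemma \ref{Lloc} can then
be applied repeatedly with the same time step. This gives a global solution,
and Lemma \ref{Ltime} gives \eqref{main}.

If $E_3+D_3$ is finite on $[0,t]$, then $K[U]\in L^1(0,t)$ by \eqref{A1} and
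\eqref{P1}. The continuity equation then bounds the density above and below. So
Lemma \ref{Ldiff} with $\eps=\tilde\eps$ proves uniqueness, also for $\eps=0$.

Condition \eqref{small} remains true when $\eps$ is decreased, and
\eqref{main} gives $\int_0^tK[U^\eps]\lesssim1+\sqrt t$. By \eqref{diff},
$U^\eps$ is Cauchy in $C([0,t];L^2)$ as $\eps\to0$, and its limit $U^0$
satisfies the first bound in \eqref{conv}. The estimate \eqref{main} and the
conditions $v=0$, $B_3=0$ on the boundary pass to weak limits. The nonlinear
terms converge as in Lemma \ref{Lloc}, and $\eps\p_3^2B^\eps\to0$ in
$L^2(0,t;L^2)$. Hence $U^0$ solves the limit system.

Finally, integration by parts gives
$\|f\|_j^2\lesssim\|f\|_{j-1}\|f\|_{j+1}$, whence
$\|f\|_{m-1}\lesssim\|f\|^{1/m}\|f\|_m^{1-1/m}$. This yields the second bound
in \eqref{conv}. \qed

\section{Asymptotic behavior of global solutions}\label{S3}

\subsection{Decay rates of the linear operator}

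Let $S(t)$ be the solution operator, acting on $u=(a,q)$, of
\[
\p_ta+\dv q=0,\qquad\p_tq-Lq+\nabla a=0,\qquad q|_{x_3=0}=0.
\]
We use the following results of Kagei and Kobayashi \cite{KK1,KK2}, in the form
in which they are quoted in \cite{GWX}. For $t\ge1$,
\begin{equation}\label{KK}
\|S(t)u_0\|\lesssim t^{-\frac34}\|u_0\|_{L^1}+e^{-ct}\|u_0\|,\qquad
\|S(t)(0,\dv F)\|\lesssim t^{-1}\|F\|_{L^1}+e^{-ct}\|F\|.
\end{equation}
Moreover, if $u_0\in(H^1\times L^2)\cap L^1$ and $\int_\Omega a_0\neq0$, then
$\liminf_{t\to\infty}t^{3/4}\|S(t)u_0\|>0$.

\subsection{Decay rates of global solutions}

We now prove Theorem \ref{T2}. Let $\Lambda\df d_0+p_0$ and
$M=M(T)\df\sup_{[0,T]}(1+t)^{1/2}\|U(t)\|_{H^1}$. By \eqref{Lyap} with $j=0$,
and then by summing over dyadic intervals,
\begin{equation}\label{tail}
\int_t^\infty\Lambda^2\lesssim\frac{M^2}{1+t}\quad(t\le T),\qquad
\int_0^T\|U\|_{H^1}\Lambda\lesssim M^2.
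\end{equation}

\emph{The $L^2$ norm of $u$.} The pair $u=(a,\rho v)$ is an energy solution of
the linear system with source $(0,\dv F)$, where
\[
F=\T(B)-\rho v\otimes v-(P(\rho)-P(1)-a)\mathrm{Id}
-\mu\nabla(av)-(\mu+\lambda)\dv(av)\,\mathrm{Id}.
\]
As $|F|\lesssim|U|^2+|\nabla(av)|$, Lemma \ref{Lani} gives
$\|F\|_{L^1}\lesssim\|U\|_{H^1}^2$ and $\|F\|\lesssim\|U\|_{H^1}\Lambda$. In
Duhamel's formula we use \eqref{KK} on $[0,t/2]$ and the $L^2$ energy estimate
on $[t/2,t]$. For $2\le t\le T$, this gives
\begin{equation}\label{duh}
\|u(t)-S(t)u_0\|\lesssim\int_0^{t/2}\big(t^{-1}\|F\|_{L^1}+e^{-ct/2}\|F\|\big)
+\Big(\int_{t/2}^t\|F\|^2\Big)^{\frac12}\lesssim M^2\,\frac{\ln(1+t)}t.
\end{equation}
Hence $\|u(t)\|\lesssim(\delta_0+M^2)(1+t)^{-3/4}$ on $[0,T]$.

\emph{An $L^1$ bound for $B$.} Let $|\cdot|_\HH$ and $(\cdot,\cdot)_\HH$ be the
norm and inner product of the algebra $\HH=H^1(\R_+)$, taken in $x_3$ at fixed
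$x_h$. Set $N(t)=\int_{\R^2}|B|_\HH$ and
$\phi_\sigma=(|B|_\HH^2+\sigma^2)^{1/2}$ for $\sigma>0$. Test the induction
equation with $(1-\p_3^2)B/\phi_\sigma$. For fixed $\eps$, the fields $\p_tB$,
$\Delta_hB$ and $f_3$ lie in $L^2(0,T;H^1)$, and their third components vanish
on the boundary. So they are paired with $B$ in $\HH$. The vertical diffusion
has a favorable sign. So does the horizontal diffusion, because
\[
\int_{\R^2}\frac{(\Delta_hB,B)_\HH}{\phi_\sigma}
=-\int_{\R^2}\frac{|\nabla_hB|_\HH^2-|\nabla_h\phi_\sigma|^2}{\phi_\sigma}\le0.
\]
Integrating $(v_3\p_3B,B)_\HH$ by parts in $x_3$, we also get
\[
|(f_3,B)_\HH|\lesssim\big(|\nabla v|_\HH|B|_\HH+|v|_\HH|\nabla_hB|_\HH\big)|B|_\HH.
\]
Thus $\ddt\int_{\R^2}(\phi_\sigma-\sigma)\le C\|U\|_{H^1}\Lambda$. Letting
$\sigma\to0$ and using \eqref{tail} gives $N\lesssim\delta_0+M^2$ on $[0,T]$.

\emph{Closing the estimate.} Nash's inequality
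$\|\phi\|_{L^2}^2\lesssim\|\phi\|_{L^1}\|\nabla\phi\|_{L^2}$ in $\R^2$, applied
to $\phi=|B|_\HH$, yields $\mathcal E_0\lesssim\|u\|^2+\Lambda^2+N\Lambda$. For
a large constant $t_0$, \eqref{Lyap} and Young's inequality then give
\[
\ddt\big((t+t_0)^2\mathcal E_0\big)\le C\big((t+t_0)\|u\|^2+N^2\big)
\lesssim(\delta_0+M^2)^2.
\]
So $M\lesssim\delta_0+M^2$. Since $M(T)$ is continuous and
$M(0)\lesssim\delta_0$, we conclude that $M\lesssim\delta_0$ for all $T$. This
proves the bounds for $\|B\|_{H^1}$ and $\|u\|$. The lower bound follows from
\eqref{duh} and the one for $S(t)u_0$.

\emph{The remaining rates.} We have $\mathcal F_0\lesssim\|u\|^2+d_0^2$, so
\eqref{fluid} implies
\[
\mathcal F_0'+c(\mathcal F_0+d_0^2)\le C\big(\|u\|^2+\|B\|_{H^1}^2p_0^2\big).
\]
Integrate this over $[t/2,t]$ with an exponential weight and use \eqref{tail}.
Then integrate \eqref{fluid} over $[t,\infty)$. We obtain
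\begin{equation}\label{fdecay}
\|u(t)\|_{H^1}^2+\int_t^\infty d_0^2\lesssim(1+t)^{-\frac32}.
\end{equation}
Finally, test the induction equation with $-\Delta_hB$. By \eqref{A1} and
\eqref{A2}, $\ddt\|\nabla_hB\|^2\le\|f_3\|^2\lesssim\|B\|_{H^1}^2d_0^2$. Hence,
for $t\ge1$,
\[
\|\nabla_hB(t)\|^2\lesssim\frac1t\int_{t/2}^tp_0^2
+\int_{t/2}^t\|B\|_{H^1}^2d_0^2\lesssim t^{-2}.
\]
This completes the proof of Theorem \ref{T2}. \qed

\section{Convergence rate of global solutions}\label{S4}

Under the assumptions of Theorem \ref{T2}, we claim that
$\int_0^\infty K[U^\eps]\lesssim1$. The last two terms of $K$ are integrable by
\eqref{main}. The second is at most $C\|U\|_{H^1}\Lambda$, which is integrable
by \eqref{tail}. For the first, \eqref{A1} and horizontal interpolation give
$\|\nabla v\|_{L^\infty}\lesssim d_0^{3/4}d_2^{1/4}$. By \eqref{fdecay} and
\eqref{closed}, for $t\ge1$,
\[
\int_t^{2t}\|\nabla v\|_{L^\infty}\lesssim t^{\frac12}
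\Big(\int_t^\infty d_0^2\Big)^{\frac38}\Big(\int_0^\infty d_2^2\Big)^{\frac18}
\lesssim t^{-\frac1{16}}.
\]
This is summable over dyadic $t$, and the claim follows.

Let $0<\tilde\eps<\eps$. Lemma \ref{Ldiff} and Theorem \ref{T2} now give
\[
\|(U^\eps-U^{\tilde\eps})(t)\|^2\lesssim
\min\Big\{\eps\ln(1+t),\ \frac1{1+t}\Big\}.
\]
Use the first bound for $t\le1/\eps$ and the second for $t\ge1/\eps$. Letting
$\tilde\eps\to0$ proves Theorem \ref{T3}. \qed

\appendix
\section{Some useful inequalities}\label{App}

Write $|f|_1\df|f|+|\nabla f|$ pointwise, and
$\langle f\rangle\df\|f\|_{H^1}^{1/2}\|\nabla_hf\|_{H^1}^{1/2}$.

\begin{lemm}\label{Lani}
For $f\in H^1(\Omega)$, whenever the right sides are finite,
\begin{align}
\|f\|_{L^\infty}^2&\lesssim\|\nabla f\|\|\nabla_h\nabla f\|,\label{A1}\\
\|fg\|&\lesssim\|\nabla f\|\|g\|^{\frac12}\|\nabla_hg\|^{\frac12},\label{A2}\\
\big\|f\,|g|_1\big\|&\lesssim\langle f\rangle\langle g\rangle,\label{A3}\\
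\int_\Omega\big(|\zeta||f|_1+|\zeta|_1|f|\big)|g|_1
&\lesssim\|\zeta\|_{H^1}\langle f\rangle\langle g\rangle.\label{A4}
\end{align}
\end{lemm}

\begin{proof}
Let $\hat f(\xi,x_3)$ be the horizontal Fourier transform. Then
\[
\sup_{x_3}|\hat f|^2\le2\|\hat f\|_{L^2_{x_3}}\|\p_3\hat f\|_{L^2_{x_3}}
\le|\xi|^{-1}\|\widehat{\nabla f}\|_{L^2_{x_3}}^2.
\]
Integrate the square root over $|\xi|\le r$ and $|\xi|>r$. The Cauchy--Schwarz
inequality gives
$\|f\|_{L^\infty}\lesssim r^{1/2}\|\nabla f\|+r^{-1/2}\|\nabla_h\nabla f\|$.
Optimizing in $r$ proves \eqref{A1}.

Next, $\sup_{x_3}\int_{\R^2}|f|^4\le4\|f\|_{L^6}^3\|\p_3f\|\lesssim\|\nabla f\|^4$.
Ladyzhenskaya's inequality
$\|g\|_{L^4(\R^2)}^2\lesssim\|g\|_{L^2(\R^2)}\|\nabla_hg\|_{L^2(\R^2)}$ on each
horizontal plane then gives \eqref{A2}.

Finally, let $n_f(x_h)=\|(f,\nabla f)(x_h,\cdot)\|_{L^2(\R_+)}$. We have
$\sup_{x_3}|f|\le n_f$ and $|\nabla_hn_f|\le n_{\nabla_hf}$. So Ladyzhenskaya's
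inequality gives $\|n_f\|_{L^4}\lesssim\langle f\rangle$. Integrating first in
$x_3$, we bound the left sides of \eqref{A3} and \eqref{A4} by
$C\|n_fn_g\|_{L^2}$ and $C\|n_\zeta n_fn_g\|_{L^1}$. H\"older's inequality
finishes the proof.
\end{proof}

Let $\theta=(1+x_3)^{-1}$. By a \emph{coefficient} we mean a polynomial in
$\theta$. Coefficients and all their derivatives are bounded.

\begin{lemm}\label{Lcomm}
For $s=1,2$, $[Z^\alpha,\p_3^s]$ is a combination, with coefficients, of the
operators $\p_3^{s'}Z^\beta$ with $1\le s'\le s$ and $|\beta|<|\alpha|$. The
same is true with $Z^\beta\p_3^{s'}$. In particular, the order of $Z^\alpha$
and the ordinary derivatives is immaterial in our norms. If $f\in X^j$ and
$|\alpha|\le j$, then $Z^\alpha f$ has zero trace whenever $f$ does or
$\alpha_3\ge1$.
\end{lemm}

\begin{proof}
The first assertions follow by induction from
$\p_3Z_3=Z_3\p_3+\theta^2\p_3$. Horizontal derivatives commute with the trace.
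If $\alpha_3\ge1$, then $Z^\alpha f\in H^1$ and $Z^\alpha f/x_3\in L^2$, so the
trace vanishes.
\end{proof}

\begin{lemm}\label{Lprod}
Let $\ell\ge1$ and $|\beta|+|\gamma|\le j\le\ell$. For $f\in X^j$, whenever the
right sides are finite,
\begin{align}
\|Z^\beta f\,Z^\gamma g\|&\lesssim
\min\big\{\|\nabla f\|_\ell\|g\|_j,\ \|\nabla f\|_j\|g\|_\ell\big\},\label{P1}\\
\|Z^\beta f\,Z^\gamma g\|_{H^1}&\lesssim\|f\|_{X^\ell}\|g\|_{X^j}.\label{P2}
\end{align}
Thus multiplication by $f\in X^\ell$ is bounded on $H^j_{co}$ and on $X^j$. If
$F$ is smooth near $0$ and $\|f\|_{X^\ell}$ is small, then
$\|F(f)-F(0)\|_{X^\ell}\lesssim\|f\|_{X^\ell}$. Here $f$ may be vector valued.
\end{lemm}

\begin{proof}
By \eqref{A1} and \eqref{A2}, $\|fg\|$ is bounded both by
$C\|\nabla f\|_1\|g\|$ and by $C\|\nabla f\|\|g\|_1$. For the first bound in
\eqref{P1}, use the former if $|\beta|<\ell$. Otherwise $\gamma=0$ and
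$j=\ell$, and the latter applies. The second bound is symmetric. Applying the
first bound to $(f,g)$ and $(f,\nabla g)$, and the second to $(g,\nabla f)$,
proves \eqref{P2}.

For $1\le|\alpha|\le\ell$, $Z^\alpha F(f)$ is a sum of terms
$F^{(n)}(f)Z^{\beta_1}f\cdots Z^{\beta_n}f$. All but at most one of the
$Z^{\beta_i}f$ lie in $X^1$, and so are multipliers of $H^1$ by \eqref{P2}. The
factor $F^{(n)}(f)$ is also a multiplier of $H^1$, because it is bounded and
$\|g\nabla f\|\lesssim\|\nabla g\|\|\nabla f\|_1$. The case $\alpha=0$ is
immediate.
\end{proof}

\begin{lemm}\label{Lhardy}
Let $v\in H^1_0$ and $w\df(v_1,v_2,v_3/\varphi)$. Then
$v\cdot\nabla=w\cdot Z$, so that
\begin{equation}\label{wZ}
[Z^\alpha,v\cdot\nabla]f=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta
Z^\beta w\cdot ZZ^{\alpha-\beta}f.
\end{equation}
For $j\ge1$ we have
$\|\nabla w\|_j+\|Zw\|_{X^{j-1}}\lesssim\|\nabla v\|_{X^j}$. For $k\ge2$ and
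$|\alpha|\le j\le k$,
\begin{equation}\label{tc}
\|[Z^\alpha,v\cdot\nabla]f\|_{H^1}\lesssim\|\nabla v\|_{X^j}\|f\|_{X^k}.
\end{equation}
\end{lemm}

\begin{proof}
Let $\mathcal Hg=g/x_3$, so that $w_3=v_3+\mathcal Hv_3$. If $g$ has zero
trace, then $\mathcal Hg=\int_0^1(\p_3g)(x_h,sx_3)\,\mathrm ds$. Minkowski's
inequality gives Hardy's inequality in the form
$\|\mathcal Hg\|_{H^1}\lesssim\|\nabla g\|_{H^1}$. Since
$Z_3\mathcal H=\mathcal HZ_3-\theta\mathcal H$, the function
$Z^\beta\mathcal Hv_3$ is a combination, with coefficients, of the functions
$\mathcal HZ^\gamma v_3$ with $\gamma\le\beta$. Hence
$\|\mathcal Hv_3\|_{X^j}\lesssim\|\nabla v\|_{X^j}$, which gives the bounds on
$w$. Applying \eqref{P2} with $\ell=k-1$ to $Zf$ and $Zw$ in \eqref{wZ} gives
\eqref{tc}.
\end{proof}

\begin{lemm}\label{Lnecas}
For $f\in L^2(\Omega)$,
\[
\|f\|\lesssim\sup\big\{(f,\dv\psi):\ \psi\in C_c^\infty(\Omega)^3,\
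\|\nabla\psi\|\le1\big\}.
\]
\end{lemm}

\begin{proof}
On a bounded connected Lipschitz domain, the same inequality holds with $f$
minus its mean on the left. This is Ne\v cas' inequality
\cite[Chapter IV]{BF}. On half-balls centered at the origin, its constant does
not depend on the radius, by scaling. The means tend to zero as the radius
tends to infinity, and Fatou's lemma gives the result.
\end{proof}

\end{document}
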